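\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsthm, amsmath, mathtools}
\usepackage{hyperref}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\PET}{\operatorname{PET}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\nef}{\mathrm{nef}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Iterated accumulation points of pseudo-effective thresholds]{A short proof of Li's bound on iterated accumulation points of pseudo-effective thresholds}
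\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhan Li's theorem that, in dimension $n$, no $k$-th iterated accumulation point of pseudo-effective thresholds exceeds $n-k+1$, and we extend it from ample to nef Cartier divisors.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are complex and projective. Our aim is to give a short proof of a theorem of Zhan Li on the way pseudo-effective thresholds accumulate. Given $I\subseteq[0,1]$, write $\PET_n(I)$ for the set of thresholds $\pet(X,\Delta;M)$ (Definition \ref{def: pet}), where $(X,\Delta)$ is an lc pair of dimension $n$ with coefficients in $I$ and $M$ is ample and Cartier. Write $\PET_n\subseteq\PET_n(\{1\})$ for the part coming from log smooth pairs. Passing $k$ times from a set $S\subseteq\Rr$ to its set of accumulation points produces a set $\lim^kS$. By $S\leq a$ we mean that $a$ is an upper bound for $S$.

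\begin{conjecture}[{Fujita \cite[(3.7)]{Fuj96}}]\label{conj: Fujita}
If $1\leq k\leq n$, then $\lim^k(\PET_n)\leq n-k$.
\end{conjecture}

Li proved the bound $n-k+1$, for more general boundaries.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Li18}}]\label{thm: Li}
Suppose that the DCC set $I\subseteq[0,1]$ has no accumulation point other than possibly $1$. If $1\leq k\leq n$, then $\lim^k(\PET_n(I))\leq n-k+1$. In particular, $\lim^k(\PET_n)\leq n-k+1$.
\end{theorem}

We deduce this from a stronger statement. Let $\PET^{\nef}_n(I)\supseteq\PET_n(I)$ be the set of finite thresholds obtained when $M$ is only required to be nef and Cartier.

\begin{theorem}\label{thm: main}
For $I$, $k$ and $n$ as in Theorem \ref{thm: Li}, $\lim^k(\PET^{\nef}_n(I))\leq n-k+1$.
\end{theorem}

The nef and big case answers the question in \cite[Remark 2.2]{Li18}. Li showed that the bound in Theorem \ref{thm: Li} is attained for $I=\{1-\frac1l\mid l\in\Nn\}$. For $k\geq2$, the bound in Theorem \ref{thm: main} is attained even by log smooth pairs with reduced boundary (Example \ref{eg: sharp}).

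\medskip

We now describe the earlier work. The finiteness and ACC properties of pseudo-effective thresholds predicted by Fujita were proved by Di Cerbo \cite{DiC16, DiC17} and generalized by Han and Li \cite{HL17}. Accumulation points of log canonical thresholds were studied in \cite{MP04} and \cite[\S 11]{HMX14}, and for generalized pairs in \cite{Liu18}. The common plan of these last three papers, which we also follow, is to use boundedness when the singularities are mild and adjunction when they are not. Han and Li \cite{HL18} adapted the argument of \cite{HMX14} to show that a $k$-th iterated accumulation point $c$ of pseudo-effective thresholds is realized by a numerically trivial generalized pair of dimension at most $n-k$. Their induction must allow $c$ to move from the nef part into the coefficients of the boundary. To obtain Theorem \ref{thm: Li}, Li \cite{Li18} ran this induction again while keeping track of the fibration defined by $M$, and then bounded $c$ by Nakayama's subadditivity theorem for numerical dimensions. We know of no other proof.

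\medskip

The proof below uses neither subadditivity nor any earlier result on accumulation points. Its deep inputs are the MMP, the two ACC theorems of \cite{BZ16} and the boundedness of Fano varieties \cite{Bir21}, all of which the earlier proof also needs. The savings come from three changes.

First, we consider only thresholds $c>1$. Such a number is too large to enter the boundary under adjunction, so the induction stays within a single class of thresholds. The observation itself is made in \cite{HL18, Li18}, where it is applied only after the induction is over.

Second, we do not try to realize an accumulation point on a variety. We fix an interval that contains no lower-dimensional threshold and prove that its interior contains only finitely many $n$-dimensional ones (Theorem \ref{thm: induction}). For this we cut the boundary coefficients down to $1-\epsilon$ and run an MMP, whose output is automatically $\epsilon$-lc. If a divisor whose coefficient was cut survived, we could round that coefficient up to $1$ and produce a lower-dimensional threshold in the interval.

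Third, the same lemmas applied to the intervals $[n+1,u]$ reduce the upper bound to the classical case of a nef and big divisor (Proposition \ref{prop: bound}). This replaces Nakayama's theorem, and it is the reason that ampleness is not needed.

\medskip

Section \ref{sec: preliminaries} fixes notation and states the results that we quote. Section \ref{sec: proofs} contains the proofs and the example.

\section{Preliminaries}\label{sec: preliminaries}

We use the terminology of \cite{KM98}, and $\Nn=\{1,2,\dots\}$. The notation $B\in I$ means that every nonzero coefficient of the divisor $B$ belongs to $I$.

\subsection{Pseudo-effective thresholds and coefficient sets.}

\begin{definition}\label{def: pet}
For a pair $(X,\Delta)$ and a nef Cartier divisor $M$ on $X$, put
\[
\pet(X,\Delta;M)\coloneqq\inf\{t\geq0\mid K_X+\Delta+tM\text{ is pseudo-effective}\}\in[0,+\infty].
\]
\end{definition}

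A finite infimum is attained. If $M$ is big, requiring effectivity instead of pseudo-effectivity gives the same number.

Call $I\subseteq[0,1]$ \emph{admissible} if $0,1\in I$ and $I\cap[0,1-\epsilon]$ is finite for every $\epsilon>0$. Such a set is DCC. Put
\[
D(I)\coloneqq\Big\{\frac{m-1+a}{m}\ \Big|\ m\in\Nn,\ a\leq1\text{ is a finite sum of elements of }I\Big\}\supseteq I.
\]
Then $D(I)$ is admissible too. Indeed, $\frac{m-1+a}{m}\leq1-\epsilon$ forces $m\leq1/\epsilon$ and $a\leq1-\epsilon$, which leaves finitely many choices.

The induction is carried out on the sets
\[
\begin{split}
P_n(I)\coloneqq(1,+\infty)\cap\{\pet(W,\Delta;M)\mid{}&(W,\Delta)\text{ is log smooth},\ \dim W\leq n,\\
&\Delta\in I,\ M\text{ is nef and Cartier}\}.
\end{split}
\]
In particular, $P_0(I)=\emptyset$.

\subsection{Generalized polarized pairs.}

We need only a special case of \cite[Definition 1.4]{BZ16}. Let $X$ be normal, let $B$ be a boundary on $X$, and let $M$ be a \emph{nef Cartier} divisor on a log resolution $f\colon W\to X$ of $(X,B)$. We freely replace $W$ by a higher log resolution and $M$ by its pullback. Thus $M$ has a push-forward $M_Y$ on every normal variety $Y$ birational to $X$, and $M_Y$ is an integral divisor. If $t\geq0$ and $K_X+B+tM_X$ is $\Rr$-Cartier, write
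\[
K_W+B_W+tM=f^*(K_X+B+tM_X).
\]
The \emph{generalized log discrepancy} of a prime divisor $E$ on $W$ is $1-\mult_EB_W$. We call $(X,B+tM_X)$ \emph{g-lc} if all these numbers are non-negative. Restriction to a general fiber of a fibration preserves this property and creates no new boundary coefficients \cite[Remark 4.2(6)]{BZ16}.

When $X$ is $\Qq$-factorial, we write
\begin{equation}\label{eq: N}
K_W+\Gamma=f^*(K_X+B),\qquad M+N=f^*M_X,\qquad\text{so that}\quad B_W=\Gamma+tN.
\end{equation}
The divisor $N$ is exceptional, and it is effective by the negativity lemma. Hence decreasing $B$ or $t$ does not decrease any generalized log discrepancy.

A \emph{Mori fiber space} $X\to Z$ will mean a fibration with $X$ $\Qq$-factorial and klt, $\dim Z<\dim X$ and $\rho(X/Z)=1$. We fix a curve $C$ in a fiber and put $\deg L\coloneqq L\cdot C$. Then $L$ is ample (resp. numerically trivial) over $Z$ if and only if $\deg L>0$ (resp. $\deg L=0$). Since the contracted curves cover $X$, pseudo-effective divisors have non-negative degree and big divisors have positive degree. In particular, $\deg M_X\geq0$.

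\subsection{The MMP, adjunction, ACC and boundedness.}

The first result is a consequence of \cite{BCHM10}.

\begin{theorem}[{\cite[Lemmas 4.4--4.6]{BZ16}}]\label{thm: MMP}
\leavevmode
\begin{enumerate}
\item Let $(W,\Delta)$ be log smooth with $\Delta\in[0,1-\epsilon]$, where $0\leq\epsilon<1$. Let $M$ be nef and Cartier on $W$, and let $t\geq0$. If $K_W+\Delta+tM$ is not pseudo-effective, then some MMP $W\dashrightarrow X$ for this divisor ends with a Mori fiber space $X\to Z$. If $B$ is the push-forward of $\Delta$, then $\deg(K_X+B+tM_X)<0$, and all generalized log discrepancies of $(X,B+tM_X)$ are at least $\epsilon$.
\item Let $X$ be $\Qq$-factorial and klt, let $(X,B+tM_X)$ be g-lc, and let $E$ be an exceptional prime divisor over $X$ of generalized log discrepancy $0$. Then there is a birational morphism $Y\to X$, with $Y$ $\Qq$-factorial and $\rho(Y/X)=1$, whose only exceptional divisor is $E$.
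\end{enumerate}
\end{theorem}

In (1), $X$ is klt because each step is also a step of an MMP for a klt pair. The last assertion holds because $(W,\Delta)$ is $\epsilon$-lc and generalized log discrepancies do not decrease along the MMP.

\begin{theorem}[{\cite[3.9 and 3.10]{Sho92}, \cite[16.6 and 16.7]{Kol92}}]\label{thm: different}
Let $(X,B)$ be a $\Qq$-factorial lc pair with $B\in I$, where $I$ is admissible. Let $S$ be the normalization of a component of $\lfloor B\rfloor$, and let $B_S$ be the different, so that $K_S+B_S=(K_X+B)|_S$. Then $B_S\in D(I)$. If a prime divisor $V\subset S$ has coefficient $b<1$ in $B_S$, then there is $m\in\Nn$ such that $b\geq1-\frac1m$ and, for every integral divisor $L$ on $X$, $mL$ is Cartier at the generic point of the image of $V$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{BZ16}}]\label{thm: ACC}
Fix $n\in\Nn$, $s>0$ and a DCC set $\Lambda\subseteq[0,1]$. Consider all g-lc pairs $(X,B+sM_X)$ with $\dim X\leq n$, $B\in\Lambda$ and $M_X$ $\Qq$-Cartier.
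\begin{enumerate}
\item The numbers $\sup\{e\mid(X,B+eG+sM_X)\text{ is g-lc}\}$, where $G\neq0$ is a reduced $\Qq$-Cartier divisor, form an ACC set.
\item If $K_X+B+sM_X\equiv0$, then the coefficients of $B$ lie in a finite set depending only on $n$, $s$ and $\Lambda$.
\end{enumerate}
\end{theorem}

If $M\equiv0$ in (2), one discards $M$ before applying \cite[Theorem 1.6]{BZ16}.

\begin{theorem}[{\cite[Theorem 1.1]{Bir21}}]\label{thm: BAB}
Fix $n\in\Nn$ and $\epsilon>0$. The varieties $Y$ with $1\leq\dim Y\leq n$ that carry an $\epsilon$-lc pair $(Y,B)$ with $-(K_Y+B)$ ample form a bounded family. In particular, each has a very ample divisor $H$ such that $-K_Y\cdot H^{\dim Y-1}$ is bounded above in terms of $n$ and $\epsilon$.
\end{theorem}

\section{Proofs of Theorems}\label{sec: proofs}

Until the proof of Theorem \ref{thm: main}, $I$ is an admissible set and $n\in\Nn$. The inductive step is the following statement.

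\begin{theorem}\label{thm: induction}
Suppose that the real numbers $s$ and $u$ satisfy
\begin{equation}\label{eq: gap}
1<s<u\qquad\text{and}\qquad[s,u]\cap P_{n-1}(D(I))=\emptyset.\tag{$*$}
\end{equation}
Then $P_n(I)\cap(s,u)$ is finite.
\end{theorem}

We start with two ways of producing thresholds.

\begin{lemma}\label{le: resolution}
Let $(X,B+cM_X)$ be g-lc with $\dim X\geq1$, $B\in I$ and $c>1$. Suppose that $M_X$ is $\Qq$-Cartier and ample, and that $K_X+B+cM_X\equiv0$. On the log resolution $f\colon W\to X$, let $\Delta$ be the sum of $f_*^{-1}B$ and the reduced exceptional divisor. Then $\pet(W,\Delta;M)=c$, so $c\in P_{\dim X}(I)$. If $(X,B+uM_X)$ is g-lc for some $u>c$, then $K_W+\Delta+uM$ is big.
\end{lemma}

\begin{proof}
For $t<c$, the push-forward of $K_W+\Delta+tM$ is anti-ample, so this divisor is not pseudo-effective. On the other hand, whenever $(X,B+tM_X)$ is g-lc,
\[
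K_W+\Delta+tM\geq f^*(K_X+B+tM_X)\equiv(t-c)f^*M_X.
\]
Take $t=c$ and $t=u$.
\end{proof}

\begin{lemma}\label{le: adjunction}
Let $(X,B+cM_X)$ be g-lc with $X$ $\Qq$-factorial, $\dim X\leq n$, $B\in I$ and $c>1$. Let $X\to Z$ be a morphism such that, over $Z$, $M_X$ is ample and $K_X+B+cM_X$ is numerically trivial. If some component of $\lfloor B\rfloor$ is mapped onto a variety of smaller dimension, then $c\in P_{n-1}(D(I))$.
\end{lemma}

\begin{proof}
Let $S$ be the normalization of this component, $T\subset W$ its strict transform, and $g\colon T\to S$ the induced morphism. Move $M$ in its linear equivalence class so that its support does not contain $T$. In the notation of \eqref{eq: N}, the different is $B_S=g_*((\Gamma-T)|_T)$, and
\begin{equation}\label{eq: adjunction}
K_T+(\Gamma-T+cN)|_T+cM|_T=g^*(K_S+B_S+cM_X|_S).
\end{equation}
The divisor $\Gamma+cN$ has simple normal crossing support and coefficients at most $1$. Hence the same is true of $(\Gamma-T+cN)|_T$.

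We claim that $g_*(N|_T)=0$. Let $V\subset S$ be a prime divisor, with coefficient $b$ in $B_S$ and coefficient $e\geq0$ in $g_*(N|_T)$. We have just seen that $b+ce\leq1$. If $b=1$, then $e=0$. If $b<1$, take $m$ as in Theorem \ref{thm: different}. Then $mN=f^*(mM_X)-mM$ is Cartier over the generic point of the image of $V$, so $me$ is an integer. But
\[
me\leq\frac{m(1-b)}{c}\leq\frac1c<1,
\]
so again $e=0$.

It follows that $M_S\coloneqq g_*(M|_T)$ equals $M_X|_S$. By \eqref{eq: adjunction}, $(S,B_S+cM_S)$ is g-lc, and $B_S\in D(I)$ by Theorem \ref{thm: different}. A general fiber of the Stein factorization of $S\to Z$ has dimension between $1$ and $n-1$. Restrict to it and apply Lemma \ref{le: resolution}.
\end{proof}

The next two lemmas draw the consequences of \eqref{eq: gap}. They take the place of the reductions in \cite[Lemma 11.4]{HMX14} and \cite[Lemma 3.3, Proposition 3.4]{HL18}.

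\begin{lemma}\label{le: gap}
Assume \eqref{eq: gap}. Let $(X,B+sM_X)$ be g-lc with $X$ $\Qq$-factorial and klt, $\dim X\leq n$ and $B\in I$.
\begin{enumerate}
\item The pair $(X,B+uM_X)$ is g-lc.
\item Let $X\to Z$ be a Mori fiber space with $\deg M_X>0$ and $\deg(K_X+B+cM_X)=0$ for some $c\in[s,u]$. Then $Z$ is a point and $\lfloor B\rfloor=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If not, let $c\in[s,u)$ be the largest number for which $(X,B+cM_X)$ is g-lc. By \eqref{eq: N}, some component $E$ of $N$ has generalized log discrepancy $0$ for this pair. Let $\phi\colon Y\to X$ extract $E$ as in Theorem \ref{thm: MMP}(2). Then
\[
K_Y+\phi_*^{-1}B+E+cM_Y=\phi^*(K_X+B+cM_X),\qquad M_Y=\phi^*M_X-(\mult_EN)E.
\]
Since $\rho(Y/X)=1$, the negativity lemma shows that $-E$, and hence $M_Y$, is ample over $X$. Lemma \ref{le: adjunction} applied to $\phi$ gives $c\in P_{n-1}(D(I))$, contrary to \eqref{eq: gap}.

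(2) By (1), $(X,B+cM_X)$ is g-lc. If $\dim Z>0$, then Lemma \ref{le: resolution} applied to a general fiber contradicts \eqref{eq: gap}. So $Z$ is a point. Suppose that $\lfloor B\rfloor\neq0$. If $\dim X\geq2$, then Lemma \ref{le: adjunction} contradicts \eqref{eq: gap}. If $X$ is a curve, then $\deg(K_X+B+cM_X)\geq-2+1+c>0$, which is also impossible.
\end{proof}

\begin{lemma}\label{le: Fano}
Assume \eqref{eq: gap}. Let $\tau\in P_n(I)$ and $s\leq t<\tau\leq u$. Then there are a g-lc pair $(X,B+uM_X)$ and a number $c\in(t,\tau]$ such that $X$ is $\Qq$-factorial and klt, $1\leq\dim X\leq n$, $B\in I$, $M_X$ is ample, and $K_X+B+cM_X\equiv0$.
\end{lemma}

\begin{proof}
Write $\tau=\pet(W,\Delta;M)$ as in the definition of $P_n(I)$. Theorem \ref{thm: MMP}(1) with $\epsilon=0$ gives a Mori fiber space $X\to Z$ such that $(X,B+tM_X)$ is g-lc. Since push-forward preserves pseudo-effectivity,
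\[
\deg(K_X+B+tM_X)<0\leq\deg(K_X+B+\tau M_X).
\]
Thus $\deg M_X>0$, and $\deg(K_X+B+cM_X)=0$ for some $c\in(t,\tau]$. By Lemma \ref{le: gap}, $(X,B+uM_X)$ is g-lc and $Z$ is a point.
\end{proof}

Given $\epsilon\in(0,1)$ and a boundary $B$, let $B^-$ (resp. $B^+$) be obtained from $B$ by replacing each coefficient greater than $1-\epsilon$ with $1-\epsilon$ (resp. with $1$). Thus $B^-\leq B\leq B^+$. The following rounding lemma is a variant of \cite[Proposition 2.50]{Bir19}. It is our only use of Theorem \ref{thm: ACC}.

\begin{lemma}\label{le: rounding}
Given $s>0$, there is $\epsilon\in(0,1)$, depending only on $n$, $I$ and $s$, with the following property. Let $X\to Z$ be a Mori fiber space with $\dim X\leq n$, and let $B\in I$. If the conditions
\begin{equation}\label{eq: two conditions}
(X,\Theta+sM_X)\text{ is g-lc}\qquad\text{and}\qquad\deg(K_X+\Theta+sM_X)\leq0
\end{equation}
hold for $\Theta=B^-$, then they hold for $\Theta=B^+$.
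\end{lemma}

\begin{proof}
Suppose that there are counterexamples $X_i\to Z_i$, $B_i$, $M_{X_i}$ for a sequence $\epsilon_i\to0$. Write $B_i^-=A_i+(1-\epsilon_i)G_i$ and $B_i^+=A_i+G_i$, where $G_i\neq0$ is reduced and has no common component with $A_i\in I$. Let $e_i\in[1-\epsilon_i,1)$ be the largest number such that \eqref{eq: two conditions} holds for $\Theta=A_i+e_iG_i$. Passing to a subsequence, we may assume that the $e_i$ increase strictly. By maximality, for each $i$ one of the following holds:
\begin{enumerate}
\item[(a)] $e_i=\sup\{e\mid(X_i,A_i+eG_i+sM_{X_i})\text{ is g-lc}\}$;
\item[(b)] $\deg G_i>0$ and $\deg(K_{X_i}+A_i+e_iG_i+sM_{X_i})=0$.
\end{enumerate}
By Theorem \ref{thm: ACC}(1), case (a) occurs only finitely often. In case (b), a general fiber of $X_i\to Z_i$ carries a numerically trivial g-lc pair with $e_i$ among its boundary coefficients. By Theorem \ref{thm: ACC}(2) for the DCC set $I\cup\{e_1,e_2,\dots\}$, this too occurs only finitely often, a contradiction.
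\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: induction}]
Take $\epsilon$ from Lemma \ref{le: rounding}. Let $\Sigma$ be the set of numbers $\mu\geq1$ for which there is a relation
\[
K_Y+B+\mu L\equiv0,
\]
where $(Y,B)$ is $\epsilon$-lc, $1\leq\dim Y\leq n$, $B\in I\cap[0,1-\epsilon]$, and $L$ is an ample $\Qq$-Cartier integral divisor. We show that $\Sigma$ is finite and contains $P_n(I)\cap(s,u)$.

\medskip

\noindent Step 1. The finiteness of $\Sigma$ follows by the count used in \cite{DiC17, HL17}. Take $H$ as in Theorem \ref{thm: BAB} and intersect the relation with $H^{\dim Y-1}$. This gives
\[
q=\sum_jb_jq_j+\mu q',
\]
where $q$, $q_j$, $q'$ are positive integers, $q$ is bounded, and the $b_j$ lie in the finite set $I\cap(0,1-\epsilon]$. As $\mu\geq1$, there are finitely many possibilities for $q$, $q'$ and $\sum_jb_jq_j$, and hence for $\mu$.

\medskip

\noindent Step 2. Let $\tau\in P_n(I)\cap(s,u)$ and $t\in(s,\tau)$. Lemma \ref{le: Fano} followed by Lemma \ref{le: resolution} gives a log smooth pair $(W,\Delta)$, with $\dim W\leq n$ and $\Delta\in I$, and a nef Cartier divisor $M$ such that
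\[
\pet(W,\Delta;M)\in(t,\tau]\qquad\text{and}\qquad K_W+\Delta+uM\text{ is big}.
\]
In particular, $K_W+\Delta^-+tM$ is not pseudo-effective. Apply Theorem \ref{thm: MMP}(1) to this divisor to get a Mori fiber space $Y\to Z$, and let $B$ be the push-forward of $\Delta$. The generalized log discrepancies of $(Y,B^-+tM_Y)$ are at least $\epsilon$, so $(Y,B^-)$ is $\epsilon$-lc. Moreover,
\begin{equation}\label{eq: negative}
\deg(K_Y+B^-+tM_Y)<0.
\end{equation}

\medskip

\noindent Step 3. Since $s<t$ and $\deg M_Y\geq0$, the conditions \eqref{eq: two conditions} hold on $Y$ for $B^-$. By Lemma \ref{le: rounding}, they hold for $B^+$. Thus $(Y,B^++sM_Y)$ is g-lc, and the affine function
\[
\delta(x)\coloneqq\deg(K_Y+B^++xM_Y)
\]
satisfies $\delta(s)\leq0$. By pushing forward from $W$, we see that $K_Y+B+\tau M_Y$ is pseudo-effective and $K_Y+B+uM_Y$ is big. As $B^+\geq B$, this gives $\delta(\tau)\geq0$ and $\delta(u)>0$. Therefore $\deg M_Y>0$, and $\delta(\mu)=0$ for some $\mu\in[s,\tau]$.

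Now Lemma \ref{le: gap}(2) says that $Z$ is a point and $\lfloor B^+\rfloor=0$. The latter means that no coefficient of $B$ exceeds $1-\epsilon$, so $B^-=B=B^+$. Hence $\mu\in\Sigma$, and $\mu>t$ by \eqref{eq: negative}. We have shown that the finite set $\Sigma$ meets $(t,\tau]$ for every $t\in(s,\tau)$. Thus $\tau\in\Sigma$.
\end{proof}

It remains to bound $P_n(I)$. The Hilbert polynomial argument that ends the next proof is classical; see \cite{Sho85} and \cite[Proposition 3.3]{Li18}.

\begin{proposition}\label{prop: bound}
For every $n\geq0$ and every admissible $I$, we have $P_n(I)\leq n+1$.
\end{proposition}

\begin{proof}
We use induction on $n$, starting from $P_0(I)=\emptyset$. Suppose that $\tau\in P_n(I)$ and $\tau>n+1$. By induction, \eqref{eq: gap} holds for $s=n+1$ and every $u>s$. Lemma \ref{le: Fano} with $t=s$ and $u=\tau$ gives $K_X+B+cM_X\equiv0$ with $M_X$ ample and $c>n+1$. By Lemma \ref{le: gap}(1), $(X,B+uM_X)$ is g-lc for arbitrarily large $u$. So $N=0$ in \eqref{eq: N}, and the Cartier divisor $M=f^*M_X$ on $W$ is nef and big.

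By Kawamata--Viehweg vanishing, $h^0(K_W+jM)=\chi(K_W+jM)$ for $j\in\Nn$. The right side is a nonzero polynomial in $j$ of degree $\dim X\leq n$, so it is nonzero for some $j\in\{1,\dots,n+1\}$. Pushing forward, we find that $K_X+B+jM_X\equiv(j-c)M_X$ is pseudo-effective. This contradicts $j<c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
After adding $0$ and $1$, we may assume that $I$ is admissible. Put
\[
Q_n(I)\coloneqq[0,1]\cup\overline{P_n(I)}.
\]
Let $f\colon W\to X$ be a log resolution of an lc pair $(X,\Delta)$, and let $\Delta_W$ be the sum of $f_*^{-1}\Delta$ and the reduced exceptional divisor. Then $K_W+\Delta_W-f^*(K_X+\Delta)$ is effective and exceptional, so $\pet(X,\Delta;M)=\pet(W,\Delta_W;f^*M)$. Hence $\PET_n^{\nef}(I)\subseteq Q_n(I)$.

A positive number outside the closed set $Q_{n-1}(D(I))$ lies in an interval $(s,u)$ for which \eqref{eq: gap} holds. By Theorem \ref{thm: induction}, it is not an accumulation point of $Q_n(I)$. In other words,
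\[
\lim{}^1Q_n(I)\subseteq Q_{n-1}(D(I)).
\]
Since $D(I)$ is admissible, this can be iterated $k$ times. Together with Proposition \ref{prop: bound}, it gives
\[
\lim{}^k(\PET_n^{\nef}(I))\subseteq Q_{n-k}(D^k(I))\subseteq[0,n-k+1].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Li}]
Apply Theorem \ref{thm: main}, using $\PET_n(I)\subseteq\PET_n^{\nef}(I)$ and $\PET_n\subseteq\PET_n(\{1\})$.
\end{proof}

We close with the example announced in the introduction.

\begin{example}\label{eg: sharp}
Let $2\leq k\leq n$ and $l_1,\dots,l_k\in\Nn$, and let $H_0,\dots,H_n$ be the coordinate hyperplanes of $\Pp^n$. For $1\leq j\leq k$, let $E_j$ be the toric divisor over $\Pp^n$ along which the pullback of $\sum_ix_iH_i$ has multiplicity $\sigma+l_jx_j$, where $\sigma=x_1+\dots+x_k$. Choose a projective toric resolution $f\colon W\to\Pp^n$ on which all the $E_j$ appear, and put $M=f^*H_0$. Let $\Delta$ be the sum of $f_*^{-1}(H_1+\dots+H_k)$ and all exceptional prime divisors other than the $E_j$. Each $E_j$ is an lc place of $(\Pp^n,H_1+\dots+H_k)$, so
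\[
K_W+\Delta+tM\sim_\Rr(t-(n-k+1))M+G-\sum_jE_j,
\]
where $G\geq0$ is exceptional and contains no $E_j$.

This divisor is pseudo-effective exactly when it is $\Rr$-linearly equivalent to an effective torus-invariant divisor. That is, there must exist $x_0,\dots,x_n\geq0$ with sum $t-(n-k+1)$ such that $\sigma+l_jx_j\geq1$ for $1\leq j\leq k$. Put $r=\sum_j1/l_j$. Dividing the $j$-th inequality by $l_j$ and summing gives $\sigma\geq r/(1+r)$, and equality is attained at $x_j=1/(l_j(1+r))$. Hence
\[
\pet(W,\Delta;M)=n-k+1+\frac{r}{1+r}.
\]
Letting $l_k,\dots,l_1$ tend to infinity one after another, we obtain
\[
n-k+1\in\lim{}^k(\PET_n^{\nef}(\{1\})).
\]
\end{example}

\begin{remark}
In Example \ref{eg: sharp}, $(W,\Delta)$ is log smooth, $\Delta$ is reduced, and $M$ is nef and big but not ample. So for $k\geq2$, Fujita's bound $n-k$ does not extend to nef and big divisors. Conjecture \ref{conj: Fujita} itself is not decided here.
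\end{remark}

\end{document}
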